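\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Monotone Bidding for the Risk Averse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine which risk attitudes guarantee a monotone pure-strategy equilibrium in multi-unit pay-as-bid auctions with independent private values. Constant absolute risk aversion (CARA) is known to suffice if types are suitably ordered. I show that with demand for three or more units, nothing else does. One bidder with any other utility can destroy every monotone equilibrium, for every order on types in a broad class, on fine grids and with continuous bids. With demand for two units, the exact condition is nonincreasing absolute risk aversion. If types carry the usual order, the exact conditions are risk neutrality and CARA, respectively.
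\end{abstract}

\section{Introduction}

Most of the theory of multi-unit auctions assumes risk-neutral bidders, whose payoffs separate across units. Risk aversion ties the units together. What a bidder pays for her first unit changes her wealth, and with it her attitude toward the risk she runs on the others. \citet{reny11} showed that in uniform-price auctions this does not obstruct monotone bidding: a monotone equilibrium exists for all concave utilities, once types are ordered appropriately. For pay-as-bid auctions he reached the same conclusion only under constant absolute risk aversion (CARA). Can CARA be dropped? To my knowledge the question has remained open, and this paper answers it.

We borrow our method from \citet{whitmeyer}, who studies comparative statics that hold at every belief. He reduces them to beliefs supported on two states, where they become comparisons of chords of the utility function, and he proves necessity with sharply kinked utilities. In a game beliefs are endogenous, so robustness to all of them seems more than existence should require. Proposition \ref{free} shows otherwise. Rivals whose utility bends sharply at zero bid almost their values in \emph{every} equilibrium. By choosing the distribution of those values, we can hand the remaining bidder nearly any belief we like.

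The problem then comes down to a pair of two-state decisions. A higher first bid leaves the bidder poorer when she wins, so monotone bidding requires that a poorer bidder not bid less on later units. If one later unit remains, the higher bid is the safer one, and nonincreasing absolute risk aversion (DARA) is what is needed. If two remain, the higher bid can be either safer or riskier, because a bidder may have to raise her second bid in order to raise her third. Then wealth effects of either sign cause trouble, and only CARA survives.

Theorems \ref{suff} and \ref{nec} give the full classification. Each entry below is necessary and sufficient for every auction against CARA rivals to have an equilibrium in which the bidder's strategy is monotone. ``Solid'' orders, defined in \S\ref{env}, include every order generated by a convex cone with nonempty interior.
\begin{center}
\begin{tabular}{l|cc}
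Units demanded & Some solid order on types & Usual order on types\\ \hline
One & any concave utility & any concave utility\\
Two & DARA & CARA\\
Three or more & CARA & risk neutrality
\end{tabular}
\end{center}
Sufficiency in the first and last rows is known. Sufficiency in the middle row is new, as are all four necessity statements.

\subsection{Related Papers}

\citet{athey} derived the existence of monotone equilibria from single crossing, and \citet{mcadams03} extended her approach to multidimensional types and actions. For risk-neutral bidders, monotone equilibria of multi-unit auctions are obtained by \citet{reny99} and \citet{mcadams06}. \citet{js} prove existence for a wide class of private-value auctions when mixing is allowed. \citet{mcadams07} shows that risk aversion can upset monotonicity in the usual order in uniform-price auctions.

The closest paper is \citet[\S5]{reny11}, who responded by changing the order on types. The order we use for sufficiency, the content of Lemma \ref{id}, and the CARA case of Theorem \ref{suff} are his. We reprove them so that one argument covers all cases. Our passage from grids to continuous bids follows the familiar lines of \citet{athey} and \citet{reny11}. Theorem \ref{nec} shows that for three or more units, neither a weaker assumption on utility nor another solid order can extend Reny's result.

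That risk aversion raises bids in single-unit first-price auctions goes back to \citet{holt} and \citet{rs}. \citet{pw} trace the effect to higher bids being safer. Their observation is the reason DARA works with two units, and its failure for flat multi-unit bids is the reason DARA does not work with three. Finally, like \citet{qs}, we ask for complementarity only where optimality makes it relevant.

\section{The Environment}\label{env}

There are $m$ identical units and $n\ge2$ bidders. Bidder $i$ demands $d_i\le m$ units, and $\sum_i d_i\ge m$. We drop the index $i$ when no confusion results. Her type is a vector of marginal values in
\[T=\{t\in\mathbb R^d:\bar v\ge t_1\ge\dots\ge t_d\ge0\}.\]
Types are independent across bidders and have densities. Her utility $u:\mathbb R\to\mathbb R$ is twice continuously differentiable, with $u(0)=0$, $u'>0$ and $u''\le0$. Write $A=-u''/u'$. We say that $u$ is \textbf{DARA}, \textbf{CARA} or \textbf{Risk Neutral} if $A$ is, respectively, nonincreasing, constant or zero on $[0,\infty)$.

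The bid set $B$ is either $[0,\bar v]$ or a finite subset of it containing $0$. It is \textbf{$\eta$-Fine} if it meets every closed subinterval of $[0,\bar v]$ of length $\eta$. A bid is a vector $b_1\ge\dots\ge b_d$ with entries in $B$. The $m$ highest unit bids win, and each is paid. Ties between bidders are broken by a uniformly random priority order, and ties within a bid by index. A bidder who wins $k$ units receives $u(w_k)$, where
\[w_0=0,\qquad w_k=\sum_{j\le k}(t_j-b_j).\]
An \textbf{Equilibrium} is a profile of measurable pure strategies under which almost every type of every bidder plays a best reply.

A bidder's $k$th \textbf{Threshold}, $c_k$, is the $(m-k+1)$th highest unit bid of her rivals, or $-1$ if there is none. Her $k$th bid wins if it exceeds $c_k$ and loses if it falls short. The probability that it wins depends on her bid only through $b_k$, and we denote it $P_k(b_k)$. Her payoff is
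\begin{equation}\label{payoff}
U(b,t)=\sum_{k=1}^dP_k(b_k)\,[u(w_k)-u(w_{k-1})].
\end{equation}
A \textbf{Belief} is any family $P_1\ge\dots\ge P_d$ of nondecreasing functions from $B$ to $[0,1]$. Given a belief, we may imagine that unit $k$ is won when $\xi\le P_k(b_k)$, for a single uniform draw $\xi$. Then $U(b,t)=\E\,u(w_K)$, where $K$ is the number of units won.

Bids are always ordered coordinatewise. A strategy $\sigma$ is \textbf{Monotone} in a partial order $\succeq$ on $T$ if $t'\succeq t$ implies $\sigma(t')\ge\sigma(t)$. The \textbf{Usual Order} on $T$ is the coordinatewise one. In \textbf{Reny's Order}, $t'\succeq t$ if $\delta=t'-t$ satisfies\footnote{Reny uses a somewhat larger constant. That relates fewer pairs of types, so monotonicity here implies monotonicity in his sense.}
\begin{equation}\label{order}
\delta_k\ge\alpha\sum_{j<k}\delta_j\quad\text{for all }k,\qquad\text{where }\alpha=\frac{u'(0)}{u'(d\bar v)}-1.
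\end{equation}
The two orders coincide if $d=1$ or $u$ is risk neutral. Some restriction on orders is needed for a negative result, since every strategy is monotone in the order that relates no distinct types.

\begin{definition}
A partial order on $T$ is \textbf{Solid} if for every interior type $t$ and every neighborhood $N\subseteq T$ of $t$, there are nonempty open sets $O,O'\subseteq N$ with $t\in O$ and $x'\succeq x$ for all $x\in O$ and $x'\in O'$.
\end{definition}

Any order generated by a convex cone with nonempty interior is solid: take small balls around $t$ and $t+\delta$, with $\delta$ a short interior vector. In particular, the usual order and Reny's are solid.

\begin{definition}
A bidder is \textbf{Admissible} if $d=1$, or $d=2$ and $u$ is DARA, or $u$ is CARA. She is \textbf{Strongly Admissible} if $d=1$, or $d=2$ and $u$ is CARA, or $u$ is risk neutral.
\end{definition}

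\section{The Analysis}

\subsection{A Single Bidder}

We first hold fixed an arbitrary belief. A bid \textbf{Overbids} on unit $k$ if $b_k>t_k$.

\begin{lemma}\label{over}
Lowering each overbid to the largest element of $B$ not above the corresponding value weakly raises the payoff. It does so strictly if some overbid wins with positive probability.
\end{lemma}
\begin{proof}
The new vector is nonincreasing. Realized surplus is $\sum_k(t_k-b_k)\mathbf 1\{\xi\le P_k(b_k)\}$. Each altered term becomes nonnegative. It was nonpositive before, and negative whenever that unit was won.
\end{proof}

Call a belief \textbf{Rich} if every $P_k$ is positive and strictly increasing. The next lemma, proved in Appendix \ref{idproof}, holds for every concave utility.

\begin{lemma}\label{id}
Let $b'\le b\le t$ and $D(\cdot)=U(b,\cdot)-U(b',\cdot)$. If $t'\succeq t$ in Reny's order, then $D(t')\ge D(t)$. The inequality is strict if the belief is rich, $b\ne b'$, and all inequalities in \eqref{order} are strict.
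\end{lemma}

This lemma says nothing about bids that are not ordered, and they are the whole difficulty. With two units, one comparison of chords disposes of them.

\begin{lemma}\label{chord}
If $u$ is DARA and $0\le z'<z$, then
\[\frac{u(w+z')-u(w)}{u(w+z)-u(w)}\]
is nonincreasing in $w\ge0$.
\end{lemma}
\begin{proof}
Let $w<w'$. On $[0,z]$, the function $u(w+\cdot)-u(w)$ has weakly greater absolute risk aversion than $u(w'+\cdot)-u(w')$. It is therefore an increasing concave transformation $\varphi$ of the latter \citep{pratt}, with $\varphi(0)=0$. By the three-chord lemma, $\varphi(y)/y$ is nonincreasing, which gives the claim.
\end{proof}

\begin{proposition}\label{br}
Let $B$ be finite, the belief rich, and the bidder admissible. Then every type has a greatest best reply, and almost every type has no other. The greatest best reply is monotone in Reny's order. If the bidder is strongly admissible, it is monotone in the usual order.
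\end{proposition}

The proof is in Appendix \ref{brproof}. To see the role of Lemma \ref{chord}, compare two second bids. The choice matters in two states: either only the higher bid wins, or both do. The higher bid is preferred when a ratio of chords exceeds a ratio of probabilities. The belief enters only the second ratio, and wealth enters only the first. Under DARA, a higher first bid raises the ratio of chords. It thus reinforces a preference for the higher second bid, whatever the belief.

\subsection{Equilibrium: A Sufficient Condition}

\begin{theorem}\label{suff}
If every bidder is admissible, there is an equilibrium in which every strategy is monotone in Reny's order, and the strategy of every strongly admissible bidder is monotone in the usual order.
\end{theorem}

Appendix \ref{suffproof} contains the proof. The theorem covers finite and continuous bid sets, any number of units for sale, and bidders who differ in demand, utility and distribution.

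\subsection{Every Belief Can Be Induced}

For necessity, a belief at which best replies misbehave is not enough. That belief must arise, and no other equilibrium may avoid it. From here on, all bidders demand $d\le m$ units and $n\ge m+3$. Bidder $1$ has an arbitrary utility, and her rivals have the CARA utility $1-e^{-aw}$.

\begin{proposition}\label{free}
Fix $\bar v$, $\varepsilon\in(0,1)$, and any random vector $c^*$ with $0\le c_1^*\le\dots\le c_d^*\le\bar v$. There are positive densities on $T$, a coefficient $a>0$, and $\eta\in(0,\varepsilon]$ such that, for every $\eta$-fine bid set and in every equilibrium,
\begin{enumerate}
\item no best reply overbids; and
\item bidder $1$'s thresholds can be coupled with $c^*$ so that $\max_k|c_k-c_k^*|\le\varepsilon$ with probability at least $1-\varepsilon$.
\end{enumerate}
\end{proposition}

See Appendix \ref{freeproof} for the proof. When $a$ is large, a rival's utility is nearly kinked at zero. She cares about earning some surplus on a unit and hardly at all about how much. She therefore raises her bid toward her value as long as doing so improves her chances. It always does, because with positive probability the other rivals are fighting over too few units at any given price.

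\subsection{Equilibrium: A Necessary Condition}

\begin{theorem}\label{nec}
Fix $m\ge d\ge2$, $n\ge m+3$, and bidder $1$'s utility $u$. There are a bound $\bar v$, positive densities, CARA rivals, and $\eta>0$ such that the following hold for every $\eta$-fine bid set, including $[0,\bar v]$.
\begin{enumerate}
\item If bidder $1$ is not admissible, there is no equilibrium in which her strategy is monotone in some solid order.
\item If she is not strongly admissible, there is no equilibrium in which her strategy is monotone in the usual order.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{necproof}. For the first part, we give bidder $1$ a belief under which she must choose between a high first bid followed by low later bids and a lower first bid followed by higher later bids. Neither bid is above the other, and the sets of types choosing them share a boundary. Every solid order relates some pair of types on opposite sides of that boundary.

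\section{Two-State Illustrations}\label{two}

The following two problems show where the conditions come from, and the proof of Theorem \ref{nec} uses both. A bidder has won her first unit and holds surplus $w$. Her remaining stakes are of order $h$, a small number. There are two equally likely states, and she wins ties. Values not mentioned are $0$ and thresholds not mentioned are $\bar v$. She either bids \emph{low}, $0$ on all later units, or \emph{high}, $h$ on each later unit that she values.

\subsection{A Safer High Bid}

In \textbf{Problem I}, $t_2=\tau h$ and $c_2$ is $0$ or $h$. Bidding low adds $\tau h$ or nothing to her surplus. Bidding high adds $(\tau-1)h$ for sure. The means agree at $\tau_0=2$, where the choice is between a gamble on $2h$ or $0$ and a sure $h$. Set $\chi=-1$ for this problem.

\subsection{A Riskier High Bid}

In \textbf{Problem II}, $t_2=t_3=\tau h$, $c_2=0$, and $c_3$ is $h$ or $\bar v$. Bidding low adds $\tau h$ for sure. To compete for the third unit she must also raise her second bid, so bidding high adds $2(\tau-1)h$ or $(\tau-1)h$. The means agree at $\tau_0=3$, where the choice is between a sure $3h$ and a gamble on $4h$ or $2h$. Set $\chi=1$ for this problem.

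In both problems, the high bid's mean exceeds the low bid's by $(\tau-\tau_0)h/2$. At $\tau=\tau_0$, its second moment exceeds the low bid's by $\chi h^2$. Fix a number $\bar A$ and put $\tau=\tau_0+\chi\bar Ah$. By Taylor's theorem, the gain in expected utility from bidding high is
\begin{equation}\label{taylor}
\frac{h^2}{2}\,u'(w)\left[\chi\bigl(\bar A-A(w)\bigr)+o(1)\right]\qquad\text{as }h\downarrow0,
\end{equation}
uniformly for $w$ in compact sets. Greater risk aversion favors the high bid in Problem I and the low bid in Problem II.

\section{Discussion}

\subsection{The Payment Rule Matters}

Take bidders with logarithmic or power utility and positive initial wealth. Theorem \ref{suff} gives them a monotone equilibrium if they demand two units. Theorem \ref{nec} shows that with three units, one such bidder can rule it out. In a uniform-price auction with finitely many bids, the same bidders always have one \citep{reny11}. What fails under pay-as-bid is monotonicity, not purity: with finitely many bids, pure equilibria still exist by the purification results of \citet{mw}.

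\subsection{What Is Not Claimed}

Theorem \ref{nec} identifies the utilities for which existence can be guaranteed across auctions. It does not say that failure is typical. Its construction uses asymmetric distributions, at least $m+3$ bidders, and highly risk-averse rivals. I have not determined whether a weaker condition suffices when all bidders share one utility and one distribution.

\appendix
\section{Omitted Proofs}

\subsection{Lemma \ref{id} Proof}\label{idproof}
\begin{proof}
Let $\delta=t'-t$ and $\Delta_k=\delta_1+\dots+\delta_k$, with $\Delta_0=0$. By \eqref{order}, $\delta\ge0$ and $\Delta_k\ge(1+\alpha)\Delta_{k-1}$. Along the segment $t+\lambda\delta$, $\lambda\in[0,1]$, neither bid overbids, so all surpluses lie in $[0,d\bar v]$. Hence $u'(w_{k-1})\le(1+\alpha)u'(w_k)$, and $\Delta_ku'(w_k)$ is nondecreasing in $k$.

Let $K'$ and $w_k'$ refer to the bid $b'$. For every $\xi$ we have $K\ge K'$, and $w_k\le w_k'$ for all $k$. Therefore
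\[\frac{d}{d\lambda}U(b,t+\lambda\delta)=\E[\Delta_Ku'(w_K)]\ge\E[\Delta_{K'}u'(w_{K'})]\ge\E[\Delta_{K'}u'(w'_{K'})]=\frac{d}{d\lambda}U(b',t+\lambda\delta).\]
Under the additional hypotheses, $\Delta_ku'(w_k)$ is strictly increasing in $k$ and $K>K'$ with positive probability. The first inequality is then strict.
\end{proof}

\subsection{Proposition \ref{br} Proof}\label{brproof}
\begin{proof}
By richness and Lemma \ref{over}, no best reply overbids.

\begin{claim}
If $b$ and $b'$ are best replies for $t$, so is their coordinatewise maximum.
\end{claim}
\begin{proof}
Suppose the bids are unordered, so that $d\ge2$. Let $j\ge2$ be the first index at which their initial segments become unordered. Label them so that $b_k\ge b_k'$ for $k<j$ and $b_j<b_j'$. Then
\[b_j<b_j'\le b_{j-1}'\le b_{j-1}.\]
So either bid's tail (coordinates $j,\dots,d$) can follow either bid's head (coordinates $1,\dots,j-1$), and none of these combinations overbids.

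\medskip
\noindent\textbf{Case 1: $d=2$ and $u$ is DARA.} Put $w=t_1-b_1\le w'=t_1-b_1'$ and $z'=t_2-b_2'<z=t_2-b_2$. Since $b'$ is at least as good as $(b_1',b_2)$,
\[\frac{u(w'+z')-u(w')}{u(w'+z)-u(w')}\ge\frac{P_2(b_2)}{P_2(b_2')}.\]
By Lemma \ref{chord}, the inequality persists with $w$ in place of $w'$. Hence $(b_1,b_2')$ is at least as good as $b$.

\medskip
\noindent\textbf{Case 2: $u$ is CARA.} For $w,z\ge0$ we have $u(w+z)-u(w)=u'(w)u(z)/u'(0)$. The terms $k\ge j$ of \eqref{payoff} thus sum to $u'(w_{j-1})$ times a quantity that depends only on the tail. Optimality of $b$ and of $b'$ forces this quantity to be equal for the two tails. Exchanging tails therefore gives two best replies that have the same maximum and are ordered through index $j$. Repeating the exchange yields two ordered best replies, the larger of which is the maximum.
\end{proof}

As $B$ is finite, each type has a greatest best reply $\bar b(t)$, which is Borel in $t$. If $t$ has another best reply, then $U(b,t)=U(b',t)$ for some distinct $b'\le b\le t$. Fix such a pair of bids and a direction $\delta$ satisfying \eqref{order} strictly. By Lemma \ref{id}, each line in direction $\delta$ contains at most one such type. By Fubini's theorem, and because there are finitely many pairs, these types form a null set.

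Next we record that, for $b'\le b\le t$ and $D=U(b,\cdot)-U(b',\cdot)$,
\begin{equation}\label{sc}
D(t)\ge0\ \text{ and }\ t'\succeq t\quad\Longrightarrow\quad D(t')\ge0.
\end{equation}
For Reny's order this is Lemma \ref{id}. It also holds for the usual order if the bidder is strongly admissible. Only the case of CARA with $d=2$ needs proof, since the orders coincide otherwise. Scale $u$ so that $u'=1-Au$ on $[0,\infty)$, with $A$ constant. Then
\[\frac{\partial U}{\partial t_1}=P_1(b_1)-AU,\qquad\frac{\partial U}{\partial t_2}=P_2(b_2)u'(w_2).\]
So $e^{At_1}D(t)$ has nonnegative partial derivatives on $\{t\in T:t\ge b\}$, and \eqref{sc} follows.

Finally, let $t'\succeq t$ in an order for which \eqref{sc} holds. Let $Z(\lambda)$ be the set of best replies at $t+\lambda(t'-t)$, and let $\bar b(\lambda)$ be its greatest element. By continuity and finiteness, $Z(\lambda')\subseteq Z(\lambda)$ for all $\lambda'$ near $\lambda$, so $\bar b(\lambda')\le\bar b(\lambda)$. If moreover $\lambda'>\lambda$, then \eqref{sc} applied to these two bids gives $\bar b(\lambda)\in Z(\lambda')$, so $\bar b(\lambda')=\bar b(\lambda)$. Thus $\bar b$ is nondecreasing at each point of $[0,1]$, from both sides. By compactness it is nondecreasing on $[0,1]$.
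\end{proof}

\subsection{A Continuity Lemma}

Given random thresholds $c$, let $\bar U$ be the payoff \eqref{payoff} with $\Prob(c_k\le x)$ in place of $P_k(x)$. This is the payoff of a bidder who wins all ties, and it is defined for every real nonincreasing $b\ge0$.

\begin{lemma}\label{cont}
For each $r$, let $B_r$ be $\eta_r$-fine, with $\eta_r\to0$, and let $U^r$ be a bidder's payoff when her thresholds are $c^r$. Suppose $c^r\to c$ in distribution and $t^r\to t$, with $t_1<\bar v$. Then for every nonincreasing $b$ with $0\le b\le t$:
\begin{enumerate}
\item $\liminf_r\sup_{b'}U^r(b',t^r)\ge\bar U(b,t)$, the supremum being over bids with entries in $B_r$; and
\item if $b^r\to b$, then $\limsup_rU^r(b^r,t^r)\le\bar U(b,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $\Prob(c_k^r<x)\le P_k^r(x)\le\Prob(c_k^r\le x)$. For the first part, take a small $\gamma>0$ such that no $b_k+\gamma$ is an atom of $c_k$. Round each $b_k+\gamma$ down to $B_r$. The resulting payoffs converge to $\bar U(b+\gamma\mathbf 1,t)$. Now let $\gamma\downarrow0$ and use the right-continuity of distribution functions. For the second part, $\limsup_rP_k^r(b_k^r)\le\Prob(c_k\le b_k)$, and the brackets in \eqref{payoff} have nonnegative limits because $b\le t$.
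\end{proof}

\subsection{Theorem \ref{suff} Proof}\label{suffproof}
\begin{proof}
\textbf{Step 1: a perturbed game.} Let the bid set be finite and fix $\varepsilon\in(0,1)$. A profile $\mu$ of bid distributions gives each bidder a belief that is continuous in $\mu$. Replace it by the rich belief
\[(1-\varepsilon)P_k(x)+\varepsilon\,\frac{1+x}{1+\bar v}.\]
Map $\mu$ to the profile of distributions of the greatest best replies. This map is continuous. Indeed, by Proposition \ref{br} almost every type has a unique best reply at $\mu$, which remains her unique best reply near $\mu$, and dominated convergence applies.

Brouwer's theorem gives a fixed point. The associated strategies never overbid and are monotone in the required orders. The perturbation changes payoffs by $O(\varepsilon)$ uniformly, so every type comes within $O(\varepsilon)$ of her best payoff in the unperturbed auction.

\medskip
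\noindent\textbf{Step 2: a limit.} Let $\varepsilon_r\to0$. If $B$ is finite, set $B_r=B$. Otherwise let $B_r$ be a finite $\eta_r$-fine grid, with $\eta_r\to0$. Let $\sigma^r$ be the profile from Step 1.

The linear change of variables $t_k\mapsto t_k-\alpha\sum_{j<k}t_j$ turns Reny's order into the coordinatewise order. By Helly's selection theorem in several variables, uniformly bounded coordinatewise monotone functions on a convex body have a subsequence that converges almost everywhere. Pass to such a subsequence for all bidders and coordinates, and let $\sigma=\limsup_r\sigma^r$ coordinatewise. Then $\sigma$ is a profile of feasible strategies, never overbids, and is monotone in the required orders.

If $B$ is finite, then $\sigma_i^r(t)=\sigma_i(t)$ eventually for almost every $t$. Beliefs converge, and $\sigma$ is an equilibrium. So assume $B=[0,\bar v]$.

\medskip
\noindent\textbf{Step 3: ties do not matter.} Realize all the auctions with the same types and priority order. Let $K_i^r$ and $S_i^r$ be bidder $i$'s quantity and surplus under $\sigma^r$. Let $\bar K_i$ and $\bar S_i$ be her quantity and surplus under $\sigma$ when she wins all ties, and let $\bar U_i$ be the corresponding payoff. Bids and thresholds converge almost surely. Hence, almost surely, $K_i^r\le\bar K_i$ eventually and $\limsup_rS_i^r\le\bar S_i$.

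Let $L_i(t)$ be the limit inferior of type $t$'s payoff under $\sigma^r$. By Step 1 and Lemma \ref{cont},
\begin{equation}\label{secure}
\bar U_i(b,t)\le L_i(t)\qquad\text{for all }b\le t,\text{ whenever }t_1<\bar v.
\end{equation}
Using \eqref{secure}, and then Fatou's lemma in both directions,
\[\E\,u_i(\bar S_i)\le\E\,L_i\le\liminf_r\E\,u_i(S_i^r)\le\limsup_r\E\,u_i(S_i^r)\le\E\,u_i(\bar S_i).\]
So equality holds throughout. It follows that $\bar U_i(\sigma_i(t),t)=L_i(t)$ almost everywhere, and that $u_i(S_i^r)\to u_i(\bar S_i)$ in $L^1$. Passing to a subsequence, $S_i^r\to\bar S_i$ almost surely for all $i$.

By independence, bidder $i$'s $k$th bid under $\sigma$ almost surely ties $c_k$ only at one of the countably many atoms of $c_k$. Her $k$th value is atomless, so at a tie it almost surely exceeds her bid strictly. Now suppose $K_i^r<\bar K_i$ infinitely often. Then unit $\bar K_i$ is tied in the limit, and losing it costs a fixed positive surplus, contradicting $S_i^r\to\bar S_i$. Hence $K_i^r\to\bar K_i$ almost surely, and $\sum_i\bar K_i=m$.

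The actual quantities under $\sigma$ are at most $\bar K_i$ and also sum to $m$, so they equal $\bar K_i$ almost surely. Almost every type $t$ therefore earns $L_i(t)$ under $\sigma$. By Lemma \ref{over}, we need only consider deviations $b\le t$. These earn at most $\bar U_i(b,t)$, which is at most $L_i(t)$ by \eqref{secure}.
\end{proof}

\subsection{Proposition \ref{free} Proof}\label{freeproof}
\begin{proof}
Let $\eta=\min\{\varepsilon/(7d),\bar v/4\}$. Assign each rival a target in $T$. One rival has the random target $(c_d^*,\dots,c_1^*)$, another $m-d$ have $(\bar v,0,\dots,0)$, and the rest have $0$. If all rivals bid their targets, bidder $1$'s thresholds would equal $c^*$.

Let $\zeta$ be uniform on $T$, drawn independently for each bidder. Bidder $1$'s type is $\zeta$. A rival with target $z$ has type $\zeta$ with probability $\varepsilon/n$, and type $(1-\eta/\bar v)z+(\eta/\bar v)\zeta$ otherwise. These types have positive densities. Each bidder's first value falls in any given subinterval of $[0,\bar v]$ of length $\eta$ with probability at least $p=(\varepsilon/n)(\eta/\bar v)^d$. Choose $a$ so large that
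\[\theta:=e^{-a\eta}<\frac{p^n}{n+1}.\]
Fix an $\eta$-fine bid set and an equilibrium.

\medskip
\noindent\textbf{Step 1: no overbidding.} Let $\beta_j$ be the essential infimum of bidder $j$'s first bid, and let $\beta=\max_j\beta_j$. By independence, any first bid above $\beta$ wins with positive probability.

Suppose $\beta>0$, and take any $j$ with $\beta_j=\beta$. Almost all of her types with $t_1<\beta$ overbid on the first unit, so by Lemma \ref{over} their first bids never win. They must therefore bid exactly $\beta$. Thus every such $j$ has an atom at $\beta$. But then, with positive probability, all of $j$'s rivals bid at most $\beta$ and $j$ has top priority. A first bid of $\beta$ wins in that event, a contradiction.

So $\beta=0$, and every positive unit bid wins with positive probability. By Lemma \ref{over}, no best reply overbids.

\medskip
\noindent\textbf{Step 2: rivals rarely lose a cheap unit.} Let $b$ be a best reply for a rival of type $t$. Put $b_0=\bar v$ and $y_k=\min\{b_{k-1},t_k-\eta\}-\eta$. We claim that
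\begin{equation}\label{cheap}
\Prob(b_k\text{ loses and }c_k<y_k)\le\theta.
\end{equation}
If $y_k\le0$ the event is empty. Otherwise choose $x\in B\cap[y_k,y_k+\eta]$ and replace $(b_k,\dots,b_d)$ by $(x,0,\dots,0)$. This is feasible and leaves the first $k-1$ terms of \eqref{payoff} unchanged. Divided by $e^{-aw_{k-1}}$, the remaining terms sum to at most $P_k(b_k)$ before the change, and to at least $(1-\theta)P_k(x)$ after it. Hence $P_k(x)-P_k(b_k)\le\theta$. On the event in \eqref{cheap}, $x$ wins and $b_k$ loses. Since the two winning events are nested, \eqref{cheap} follows.

\medskip
\noindent\textbf{Step 3: there is competition at every price.} Fix a rival $i$ and $y\in[4\eta,\bar v]$. Consider the event that bidders $1$ and $i$ have first values below $\eta$, while the other $n-2\ge m+1$ bidders have first values in $(y-\eta,y)$. It has probability at least $p^n$. On it, almost surely, all bids are below $y$ and one of those other bidders, $j$, wins nothing.

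Apply \eqref{cheap} with $k=1$ to each rival and integrate over her type. Outside an event of probability at most $n\theta$, bidder $j$'s first threshold is at least her first value minus $2\eta$, and so exceeds $y-3\eta$. Then at least $m$ unit bids exceed $y-3\eta\ge\eta$, and none of them is $i$'s. Consequently,
\begin{equation}\label{dense}
\Prob\bigl(\text{all of $i$'s thresholds lie in }(y-3\eta,y)\bigr)\ge p^n-n\theta>\theta.
\end{equation}

\medskip
\noindent\textbf{Step 4: rivals bid nearly their values.} A rival's thresholds are independent of her type. If $y_k\ge4\eta$, then \eqref{cheap} and \eqref{dense} with $y=y_k$ force $b_k>y_k-3\eta$. So in all cases
\[b_k\ge y_k-4\eta=\min\{b_{k-1},t_k-\eta\}-5\eta.\]
By induction, $t_k-6k\eta\le b_k\le t_k$ for every $k$. With probability at least $1-\varepsilon$, every rival's type is within $\eta$ of her target in each coordinate, and then her bid is within $7d\eta\le\varepsilon$ of it. Order statistics move by no more than the entries do, which proves the proposition.
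\end{proof}

\subsection{Theorem \ref{nec} Proof}\label{necproof}
\begin{proof}
In each case below we specify $\bar v$ and thresholds $c^*$. Coordinates of $c^*$ not mentioned equal $\bar v$, and coordinates of types not mentioned equal $0$. The \textbf{Limit Problem} of type $t$ is to maximize $\bar U(b,t)$, computed from $c^*$, over real nonincreasing $b$ with $0\le b\le t$.

For $r\ge2$, take the primitives given by Proposition \ref{free} with $\varepsilon=1/r$. Suppose, toward a contradiction, that the theorem's conclusion fails for every $r$. Choose for each $r$ an $\eta_r$-fine bid set and an equilibrium in which bidder $1$'s strategy $\sigma^r$ is monotone in the relevant sense.

\begin{claim}\label{transfer}
Let $\Sigma$ be a compact set of types with $t_1<\bar v$. Let $C\subseteq\mathbb R^d$ be an open set containing every solution of the limit problem of every type in $\Sigma$. Then there is $\rho>0$ such that, for all large $r$, every best reply of every type within $\rho$ of $\Sigma$ lies in $C$.
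\end{claim}
\begin{proof}
Otherwise, along a subsequence, there are types $t^r\to t\in\Sigma$ with best replies $b^r\to b\notin C$. By Proposition \ref{free}, $b\le t$ and the thresholds converge in distribution to $c^*$. The two parts of Lemma \ref{cont} show that $b$ solves the limit problem of $t$, a contradiction.
\end{proof}

In every case, $c^*$ takes finitely many values, and $c_1^*=c_2^*=0$ with positive probability. Call $0$ and the values of $c^*$ below $\bar v$ the \emph{levels}. Rounding a bid $b\le t$ down to levels leaves its winning probabilities unchanged. This weakly raises $\bar U$, and strictly so if $b_1$ or $b_2$ changes. To find the first two coordinates of all solutions, it is therefore enough to compare bids made of levels.

\medskip
\noindent\textbf{Case 1: bidder $1$ is not admissible.} If $u$ is not DARA, use Problem I of \S\ref{two}. Otherwise $d\ge3$ and $u$ is DARA but not CARA, and we use Problem II. Either way, there are $0<\underline w<\bar w$ and $\bar A$ such that
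\[\chi A(\underline w)>\chi\bar A>\chi A(\bar w).\]
Put $H=\bar w-\underline w$, $\pi=u(\underline w)/u(\bar w)\in(0,1)$, and $\bar v=\bar w+1$. Choose a compact interval $I\subset(H,\bar v)$, with $\bar w$ in its interior, so small that
\begin{equation}\label{sides}
\chi A(t_1-H)>\chi\bar A>\chi A(t_1)\qquad\text{for all }t_1\in I.
\end{equation}
For small $h>0$, define $c^*$ as follows.
\begin{itemize}
\item With probability $1-\pi$, $c_1^*=H$.
\item With probability $\pi/2$, $c_1^*=h$.
\item With probability $\pi/2$, $c_1^*=0$ and the later thresholds are drawn as in the chosen problem.
\end{itemize}
Let $\Sigma$ be the segment of types with $t_1\in I$ and later values as in the chosen problem, with $\tau=\tau_0+\chi\bar Ah$. For small $h$ we have $h<\tau h<H$, so later bids made of levels are $0$ or $h$.

First bids of $0$, $h$ and $H$ win with probabilities $\pi/2$, $\pi$ and $1$. Later units contribute $\pi/2$ times the expected utility gain in the chosen problem at $w=t_1-b_1$, which is $O(h)$. So for small $h$, a first bid of $0$ is strictly worse than a first bid of $h$, throughout $\Sigma$.

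After a first bid of $h$ or $H$, both low and high later bids are feasible. In Problem II the remaining option, $(b_2,b_3)=(h,0)$, is strictly worse than bidding low. By \eqref{taylor} and \eqref{sides}, for small $h$ and all $t_1\in I$, bidding low is strictly best after $H$ and bidding high is strictly best after $h$. Hence every solution on $\Sigma$ has $(b_1,b_2)=(H,0)$ or $(b_1,b_2)=(h,h)$.

As $h\downarrow0$, the advantage of the former bid over the latter tends to $u(t_1-H)-\pi u(t_1)$. This function vanishes at $\bar w$ and is strictly increasing, because $u'(t_1-H)\ge u'(t_1)$ and $\pi<1$. So we may fix $h$ small enough that only $(h,h)$ occurs at the left end of $\Sigma$ and only $(H,0)$ at the right end. Define
\[C_1=\Bigl\{b:b_1>\tfrac{H+h}2,\ b_2<\tfrac h2\Bigr\},\qquad C_2=\Bigl\{b:b_1<\tfrac{H+h}2,\ b_2>\tfrac h2\Bigr\}.\]
No element of $C_1$ is ordered with any element of $C_2$.

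Apply Claim \ref{transfer} to $\Sigma$ with $C_1\cup C_2$, to its right end with $C_1$, and to its left end with $C_2$. Take the smallest of the three radii, $\rho$, and a large $r$. Let $N$ be the set of interior types at distance less than $\rho$ from $\Sigma$. It is open and convex. Let $N_j=\{t\in N:\sigma^r(t)\in C_j\}$.

Both $N_1$ and $N_2$ are nonempty. Their union has full measure in $N$, so it is dense there. Since $N$ is connected, some $t\in N$ lies in the closure of both. Take $O\ni t$ and $O'$ as in the definition of a solid order. The set $O'$ meets one of $N_1$ and $N_2$, and $O$ meets the other. This gives types $x'\succeq x$ whose bids are unordered, contradicting monotonicity.

This proves the first part. Since the usual order is solid, it also proves the second part for bidders who are not admissible. Two cases remain. In each, we find types $t\le t'$ and a coordinate in which all solutions equal $h$ at $t$ and $0$ at $t'$.

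That suffices. Take interior types $z$ and $z'$ with $z<z'$ in every coordinate. For small $\lambda>0$, the types $(1-\lambda)t+\lambda z$ and $(1-\lambda)t'+\lambda z'$ are interior and strictly ordered in every coordinate. So are all pairs drawn from small balls around them. By Claim \ref{transfer}, for large $r$, the given coordinate of $\sigma^r$ exceeds $h/2$ almost everywhere on the lower ball and is below $h/2$ almost everywhere on the upper one. This contradicts monotonicity in the usual order.

\medskip
\noindent\textbf{Case 2: $d=2$ and $u$ is DARA but not CARA.} Choose $0<\underline w<\bar w$ and $\bar A$ with $A(\underline w)>\bar A>A(\bar w)$, and let $\bar v=\bar w+1$. With probability $1/2$, let $c_1^*=h$. Otherwise let $c_1^*=0$ and draw $c_2^*$ as in Problem I. Put
\[\tau=2-\bar Ah,\qquad t=(\underline w,\tau h),\qquad t'=(\bar w,\tau h).\]
For small $h$, both types strictly prefer a first bid of $h$ to a first bid of $0$. By \eqref{taylor} with $\chi=-1$, the second bid is then $h$ at $t$ and $0$ at $t'$.

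\medskip
\noindent\textbf{Case 3: $d\ge3$ and $u$ is CARA with coefficient $A>0$.} Let $\bar v=4$. Let $(c_1^*,c_2^*,c_3^*)$ equal $(0,0,h)$ or $(0,\bar v,\bar v)$ with equal probability. Consider the types $(3,t_2,1)$ with $t_2\in[1,3]$. The bids $(h,0,0)$ and $(h,h,0)$ win the same units as $(0,0,0)$ and pay more. The advantage of $(h,h,h)$ over $(0,0,0)$ is
\[\tfrac12\bigl[u(3-h)-u(3)+u(4+t_2-3h)-u(3+t_2)\bigr],\]
which is a positive multiple of
\[1-e^{Ah}+e^{-At_2}\bigl(1-e^{-A(1-3h)}\bigr).\]
At $t_2=2$, this expression is positive for $h=0$ and negative for $h=1/3$. Choose $h\in(0,1/3)$ at which it vanishes. For this $h$ it is strictly decreasing in $t_2$. Hence the first bid is $h$ at $t=(3,1,1)$ and $0$ at $t'=(3,3,1)$.
\end{proof}

\end{document}
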